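\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\title{\bf Extremal discrepancy behavior under arbitrary gap conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Philipp's law of the iterated logarithm says that for a Hadamard lacunary sequence $(n_k)_{k\geq1}$ the quantity
$$
\Lambda(x)=\limsup_{N\to\infty}\frac{ND_N(\{n_1x\},\dots,\{n_Nx\})}{\sqrt{2N\log\log N}}
$$
is positive and finite for almost all $x$. Aistleitner and Fukuyama proved $\Lambda\geq1/(2\sqrt2)$ a.e. and asked whether $\Lambda<1/2$ is possible on a set of positive measure. We determine the optimal lower bound for $\Lambda$ under every gap condition $n_{k+1}/n_k\geq1+\ve_k$ with non-increasing $(\ve_k)_{k\geq1}$. In particular, for non-decreasing $\psi$ the condition $n_{k+1}/n_k\geq1+1/(\sqrt k\,\psi(k))$ implies $\Lambda\geq1/2$ a.e. if and only if $\sum\sqrt{\log\log k}/(k\psi(k))$ diverges. If this series converges, then $\Lambda=0$ a.e. is possible.
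\end{abstract}

\maketitle

\section{Introduction and statement of results}

Trigonometric sums with rapidly growing frequencies obey many of the limit laws of probability theory. Erd\H os and G\'al~\cite{eg} showed that a sequence of positive integers with
\begin{equation}\label{had}
\frac{n_{k+1}}{n_k}\geq q>1,\qquad k\geq1,
\end{equation}
satisfies the law of the iterated logarithm (LIL)
\begin{equation}\label{coslil}
\limsup_{N\to\infty}\frac{\left|\sum_{k=1}^N\cos2\pi n_kx\right|}{\sqrt{2N\log\log N}}=\frac1{\sqrt2}\qquad\textup{a.e.}
\end{equation}
A recent survey of the subject is~\cite{abt}.\\

The \emph{discrepancy} of points $x_1,\dots,x_N\in[0,1]$ is
$$
D_N(x_1,\dots,x_N)=\sup_{0\leq a\leq b\leq1}\left|\frac1N\sum_{k=1}^N\one_{[a,b]}(x_k)-(b-a)\right|,
$$
and the \emph{star-discrepancy} $D_N^*$ is obtained by fixing $a=0$. By Koksma's inequality~\cite{kn}, a function $f$ of mean zero and total variation $V$ on $[0,1]$ satisfies $|\sum_{k\leq N}f(x_k)|\leq VND_N^*$. Given $(n_k)_{k\geq1}$, we write
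$$
\Lambda(x)=\limsup_{N\to\infty}\frac{ND_N(\{n_1x\},\dots,\{n_Nx\})}{\sqrt{2N\log\log N}},
$$
and define $\Lambda^*(x)$ in the same way with $D_N^*$. For independent uniformly distributed points both limits equal $1/2$ almost surely, by the Chung--Smirnov LIL.\\

Under~\eqref{had}, Philipp~\cite{ph} proved $1/(4\sqrt2)\leq\Lambda^*\leq\Lambda\leq C_q$ a.e. Exact values are known for geometric progressions~\cite{fu} and under Diophantine conditions~\cite{ai}, and every constant $\geq1/2$ occurs~\cite{fw}. Aistleitner and Fukuyama~\cite{af} studied how small $\Lambda$ and $\Lambda^*$ can be. They constructed a lacunary sequence with $\Lambda^*<1/2$ on a set of positive measure. They also proved $\Lambda\geq1/(2\sqrt2)$ a.e. under~\eqref{had}, and $\Lambda\geq1/2$ a.e. under an additional Diophantine condition. Their Open problem~3 asks whether $\Lambda<1/2$ can hold on a set of positive measure.\\

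We consider this extremal problem for the general gap condition
\begin{equation}\label{gap}
\frac{n_{k+1}}{n_k}\geq1+\ve_k,\qquad k\geq1,
\end{equation}
where $(\ve_k)_{k\geq1}$ is positive and non-increasing. Philipp's upper bound does not survive any such condition with $\ve_k\to0$, as Berkes and Philipp~\cite{bp} showed. The lower bound is more robust. Following work of Erd\H os~\cite{er} on the central limit theorem, Takahashi~\cite{ta} proved~\eqref{coslil} for $\ve_k=ck^{-\gamma}$, $\gamma<1/2$, so the bounds $\Lambda\geq1/(2\sqrt2)$ and $\Lambda^*\geq1/(4\sqrt2)$ persist in that range. Berkes~\cite{be1,be2} described how~\eqref{coslil} breaks down near $\gamma=1/2$. Without a gap condition the discrepancy can be of much smaller order~\cite{bfn}.\\

The optimal lower bound for $\Lambda$ under~\eqref{gap} turns out to depend on a single number. Let $\alpha\in[0,1]$ be the supremum of those $\beta\geq0$ for which
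\begin{equation}\label{series}
\sum_{k\geq3}\min\left(\ve_k\sqrt{\frac{\log\log k}{k}},\ \frac1{k(\log k)^\beta}\right)=\infty,
\end{equation}
with $\alpha=0$ if there is no such $\beta$.

\begin{theorem}\label{th1}
Let $(\ve_k)_{k\geq1}$ be positive and non-increasing. Every sequence of positive integers satisfying~\eqref{gap} has
$$
\Lambda\geq\frac{\sqrt\alpha}2\qquad\textrm{and}\qquad\Lambda^*\geq\sqrt{\frac\alpha{12}}\qquad\textup{a.e.}
$$
\end{theorem}

The bound for $\Lambda$ is always attained.

\begin{theorem}\label{th2}
For every positive non-increasing $(\ve_k)_{k\geq1}$ there is a sequence of positive integers satisfying~\eqref{gap} with $\Lambda=\sqrt\alpha/2$ a.e.
\end{theorem}

Under~\eqref{had} we have $\alpha=1$, so Open problem~3 of~\cite{af} has a negative answer. Every $\alpha\in(0,1]$ occurs: take $\ve_k=N_r^{-1/2}$ for $N_{r-1}<k\leq N_r$, where $N_r=\exp(r^{1/\alpha})$. For regular gap conditions, however, the optimal bound drops directly from $1/2$ to $0$.

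\begin{theorem}\label{th3}
Let $\ve_k=1/(\sqrt k\,\psi(k))$ with $\psi$ positive and non-decreasing. If
\begin{equation}\label{test}
\sum_{k\geq3}\frac{\sqrt{\log\log k}}{k\,\psi(k)}=\infty,
\end{equation}
then~\eqref{gap} implies $\Lambda\geq1/2$ and $\Lambda^*\geq1/\sqrt{12}$ a.e. If the series converges, then some sequence satisfying~\eqref{gap} has $\Lambda=\Lambda^*=0$ a.e.
\end{theorem}

For example, if $\psi(k)=\log k\,(\log\log k)^\gamma$ for large $k$, then~\eqref{gap} forces $\Lambda\geq1/2$ exactly when $\gamma\leq3/2$. We do not discuss the optimality of the constant for $\Lambda^*$ when $\alpha>0$, nor the two problems on $\Lambda^*$ posed in~\cite{af}.\\

The two terms in~\eqref{series} reflect the two halves of the proof. If the sums over dyadic ranges of frequencies violate a Lindeberg condition, then tools from additive combinatorics show that higher harmonics often produce a large discrepancy. If they satisfy it, then we obtain a large deviation estimate which is at least as strong as the Gaussian one. In this second half we use the averaging over translated intervals from~\cite{af}, the block martingale method of Berkes and of Philipp and Stout (see~\cite{abt,ps}), and the random sampling approach to almost periodicity of Croot, \L aba and Sisask~\cite{cls}. Blocks of arithmetic progressions, as in the proof of Theorem~\ref{th2}, go back to~\cite{er}; see also~\cite{be1}.

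\section{Auxiliary results}

We formulate five lemmas and then prove them in turn. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance to the nearest integer, and $|\cdot|$ for cardinality or Lebesgue measure. For finite sets $B,B'$ let $\wh B(x)=\sum_{n\in B}e(nx)$ and $a\cdot B=\{an:n\in B\}$. Let $\En(B,B')$ be the number of solutions of $n_1-n_2=n_3-n_4$ with $n_1,n_2\in B$ and $n_3,n_4\in B'$. For sets of integers this equals $\int_0^1|\wh B|^2|\wh{B'}|^2$.\\

Throughout this section $\beta\in(0,1)$ is fixed, $N$ is large, $\ell=\log\log N$, and $L$ is a power of two such that
\begin{equation}\label{range}
(\log N)^{-2}\leq p:=\frac{\sqrt{N\ell}}L\leq(\log N)^{-\beta}.
\end{equation}
Further, $A$ is a set of at most $N$ positive integers whose consecutive elements have ratio at least $1+1/L$. We put
$$
A_i=A\cap[2^i,2^{i+1}),\qquad\eta(A)=\frac1N\sum_i\int_0^1|\wh A_i|^2\,\one\big(|\wh A_i|>\ell\sqrt N\big)\,dx.
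$$
The elements of $A_i$ are $2^i/L$-separated. Hence $|A_i|\leq L$, and by the Montgomery--Vaughan inequality~\cite{mv}, for every interval $I$,
\begin{equation}\label{ls}
\int_I|\wh B|^2\ll(|I|+L2^{-i})\,|B|,\qquad B\subset A_i.
\end{equation}
If $B\subset A_i$ has diameter at most $2^i/R$, and $B'\subset A_{i'}$, then for positive integers $a,b$
\begin{equation}\label{energy}
\En(a\cdot B,b\cdot B')\leq|B||B'|\left(1+\frac{2aL}{bR}\,2^{i-i'}\right).
\end{equation}
Indeed, in a solution of $a(n_1-n_2)=b(n_3-n_4)$ we have $|n_3-n_4|\leq a2^i/(bR)$, and $n_1,n_3,n_4$ determine $n_2$.

\begin{lemma}\label{classes}
Let $K,W\geq2$, and let $B\subset\Z$ be finite with $|B+B|\leq K|B|$. Then $B$ can be split into at most $W^{K^C}$ classes, with $C$ absolute, such that $\|(n-n')z\|\leq1/W$ whenever $n,n'$ lie in the same class and $|\wh B(z)|\geq|B|/K$.
\end{lemma}

The next lemma accounts for the first term in~\eqref{series}.

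\begin{lemma}\label{jumps}
For every $\eta>0$ there is $\delta=\delta(\eta)>0$ with the following property. Let $M\geq1$, $N\geq N_0(\beta,\eta,M)$ and $\eta(A)\geq\eta$. Let $t$ be the least power of two with $t\geq M\sqrt{N\ell}$. Let $\Omega$ be the set of $x\in[0,1)$ such that $|\wh B(jx)|\geq jt$ for some integer $j\geq1$ and some set $B$ of consecutive elements of one of the $A_i$. Suppose that $G\subset[0,1)$, that $|G|\geq1-\delta$, and that $[0,1)\setminus G$ is a disjoint union of intervals of length at least $L/\min A$. Then
$$
|G\cap\Omega|\gg_{\beta,\eta,M}p.
$$
\end{lemma}

\begin{lemma}\label{long}
If $B_1,\dots,B_m$ are disjoint sets of consecutive elements of $A$ and $m\leq N^{0.48}$, then
$$
\sum_{r=1}^m\int_0^1|\wh B_r|^2\,\one\big(|\wh B_r|>\ell^2\sqrt N\big)\,dx\ll\big(\eta(A)+1/\ell\big)N.
$$
\end{lemma}

The second term in~\eqref{series} comes from a large deviation estimate. Let $\tau=\tau(y)=\max(-1,\min(1,y))$. Let $\mathcal T$ be the family of all functions $y\mapsto\Phi(\pm y/\theta)$, where $\theta\leq\ell^2$ is a positive integer and $\Phi$ is one of
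$$
\tau^2,\qquad|y-\tau|,\qquad e^{\lambda\tau}-1-\lambda\tau,\qquad\tau(e^{\lambda\tau}-1),\qquad\textrm{with }\lambda\in\ell^{-1}\Z\cap[0,\ell^{2/3}].
$$

\begin{lemma}\label{ld}
Fix $v>0$ and $0<\gamma<\beta$. Let $\xi_1,\dots,\xi_m$, $m\leq N^{0.48}$, be real random variables adapted to a filtration. Write $\E_i$ for the conditional expectations, and let $\nu$ be the sum of the laws of the $\xi_i$. Assume that
\begin{itemize}
\item[(i)] $|\E_{i-1}\xi_i|\leq1/N$ and $\E_{i-1}\xi_i^2\leq N^{-0.47}$;
\item[(ii)] $\int y^2\,d\nu\leq\ell^3$ and $\int\min(y^2,\ell^8)\,d\nu\geq v$;
\item[(iii)] with probability at least $1-N^{-0.001}$ we have $|\sum_i\E_{i-1}\Phi(\xi_i)-\int\Phi\,d\nu|\leq1$ for all $\Phi\in\mathcal T$.
\end{itemize}
Then $\PP\big(|\sum_i\xi_i|\geq\sqrt{2\gamma v\ell}\big)\geq(\log N)^{-\beta}$ for $N\geq N_0(v,\gamma,\beta)$.
\end{lemma}

The last lemma is needed only for Theorem~\ref{th2}.

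\begin{lemma}\label{kron}
Let $u$ be uniformly distributed on $[0,1]$, and let $\zeta=\max_{M\leq L}MD_M(\{u\},\dots,\{Mu\})$. Then $\E\zeta\ll(\log L)^2$, and $\PP(\zeta>w)\ll w^{-1}\log(2L/w)$ for $L^{2/3}\leq w\leq L$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{classes}]
By the Ruzsa--Chang theorem (\cite{ch}, \cite[Chapter~5]{tv}), the sumset $2B-2B$ contains a progression $P=\{\sum_{i\leq r}k_id_i:|k_i|\leq l_i\}$ with $r\leq K^{O(1)}$ and $|P|\geq\exp(-K^{O(1)})|B|$. We may assume $d_i,l_i\geq1$. By the Pl\"unnecke--Ruzsa inequality, $|B+P|\leq K^5|B|$.

Fix $i$. Tile $\Z$ by progressions with difference $d_i$ and $l_i$ terms, and let $S$ be the union of the tiles meeting $B$. Then $|S|\leq K^5|B|$ and $|\wh S(z)|\leq|S|/(l_i\|d_iz\|)$. Suppose that $|\wh B(z_k)|\geq|B|/K$ for $k=1,\dots,n$, and that the points $d_iz_k$ are $K^8/l_i$-separated mod~1. With suitable $|c_k|=1$, the Cauchy--Schwarz inequality gives
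$$
\frac{n^2|B|^2}{K^2}\leq|B|\sum_{b\in S}\Big|\sum_kc_ke(bz_k)\Big|^2\leq K^5|B|^2\big(n+n^2K^{-8}\big),
$$
so $n\leq2K^7$. Hence there is a set $\Theta_i$ of at most $2K^7$ points such that $d_iz$ is within $K^8/l_i$ of $\Theta_i$ mod~1 whenever $|\wh B(z)|\geq|B|/K$.

By Ruzsa's covering lemma, $B\subset X+P-P$ with $|X|\leq|B+P|/|P|$. Write each $n\in B$ as $x+\sum k_id_i$ with $x\in X$ and $|k_i|\leq2l_i$. Put $\epsilon=1/(2(r+1)K^8W)$, and classify $n$ by $x$ and the integers $\lfloor k_i/(\epsilon l_i)\rfloor$ and $\lfloor\{k_i\theta\}/\epsilon\rfloor$, for $i\leq r$ and $\theta\in\Theta_i$. There are at most $W^{K^{O(1)}}$ classes, and within a class $\|(n-n')z\|\leq r(\epsilon+\epsilon K^8)\leq1/W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{jumps}]
Put $J=L/t$ and $\mu=N\log J/(Lt)$. By~\eqref{range},
$$
(\log N)^\beta/(2M)\leq J\leq(\log N)^2,\qquad p\ll_{\beta,M}\mu\leq2/J.
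$$
Let $\kappa\in(0,1/2)$ be a small absolute constant, to be fixed in Case~2. Subsets $E$ of $[0,1)$ are extended with period~1, and $j^{-1}E=\{x\in[0,1):jx\in E\}$.\\

\emph{Case 1: at least half of the sum defining $\eta(A)$ comes from values $|\wh A_i|\leq LJ^{-\kappa/4}$.} By the pigeonhole principle there are $\ell\sqrt N\leq u_1<u_2\leq LJ^{-\kappa/4}$ with $u_2/u_1\leq J^{\kappa/10}$ such that the functions $f_i=|\wh A_i|^2\one(u_1<|\wh A_i|\leq u_2)$ satisfy $\sum_i\int f_i\gg\eta N$. Let $\mathcal P$ be the set of primes in $(u_1/(2t),u_1/t]$. Since $u_1/t\to\infty$, we have $P:=|\mathcal P|\gg u_1/(t\ell)$. Set
$$
Uf(x)=\sum_{j\in\mathcal P}f(jx),\qquad Z=\frac\mu{PN}\sum_iUf_i.
$$
Then $Z$ vanishes outside $\Omega$, and $\int Z\gg\eta\mu$. By~\eqref{ls} the complement of $G$ contributes $O(\delta\mu)$ to this integral. By the Cauchy--Schwarz inequality it therefore suffices to prove $\int Z^2\ll\mu$.

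For a set $X$ of at most $|B|$ positive reals we have
\begin{equation}\label{st}
\sum_{\lambda\in X}\En(B,\lambda\cdot B)\ll|B|^3|X|^{1/2}
\end{equation}
(cf.~\cite{mrs}). Indeed, the left-hand side is the sum of $k^2$ over the lines with slope in $X$, where $k$ is the number of points of $B\times B$ on the line. Lines with $k\leq k_0=2|B||X|^{-1/2}$ contribute at most $k_0|X||B|^2$. By the Szemer\'edi--Trotter theorem~\cite{szt} only $O(|B|^4/k^3)$ lines contain $k\geq2$ or more points, so the other lines contribute $O(|B|^4/k_0)$.

If $f_i\neq0$, then $|A_i|\geq\sqrt N\geq P^8$. Consider quotients of two products of four primes from $\mathcal P$. At most $P^{2k}$ of them retain $k$ primes in the numerator after cancellation, and each of these has $O(P^{4-k})$ representations. Thus~\eqref{st} gives $\|U^4f_i\|_2^2\ll P^4|A_i|^3$. On Fourier coefficients, $U$ is the restriction of a sum of commuting unitary operators on the square-summable sequences indexed by $\mathbb Q$. This sum is normal, so $\|U^kf\|_2^2\leq\|f\|_2\|U^{2k}f\|_2$. As $\|f_i\|_2^2\leq u_2^2|A_i|$, we obtain
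$$
\|Uf_i\|_2^2\leq\|f_i\|_2^{3/2}\|U^4f_i\|_2^{1/2}\ll Pu_2^{3/2}L^{1/2}|A_i|.
$$
We use this to estimate $\int Uf_i\,Uf_{i'}$ when $|i-i'|\leq8\ell$. For the other pairs we use~\eqref{energy} and $L^22^{-8\ell}\leq N$. The result is
$$
\int Z^2\ll\frac{\mu^2}{P^2N^2}\big(\ell PNu_2^{3/2}L^{1/2}+P^2N^2\big)\ll\mu\,\ell^3\,\frac{u_2}{u_1}\Big(\frac{u_2}L\Big)^{1/2}+\mu^2\ll\mu.
$$

\emph{Case 2: at least half of that sum comes from values $|\wh A_i|>LJ^{-\kappa/4}$.} Here no logarithmic factor may be lost, and we proceed in four steps.\\

\emph{(a) Stopping intervals.} Let $T$ run through the powers of two in $[J^{1-\kappa},J^{1-\kappa/2}]$. For given $i$ and $T$, call a dyadic interval $I\subset[0,1)$ of length $R2^{-i-1}$, $R\geq1$, \emph{heavy} if
\begin{equation}\label{heavy}
\int_I|\wh A_i|^2\geq2^8R(Tt)^2|I|.
\end{equation}
The interval $[0,1)$ is not heavy. For heavy $I$ put $h=2^i/R$, and consider the windows $W_a=A_i\cap(a,a+h]$, $a\in\Z$. They are empty unless $0\leq a<2^{i+1}$. By Parseval's identity, for $w\in I$,
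\begin{equation}\label{windows}
\frac1{2^{i+1}}\sum_a|\wh W_a(w)|^2=\frac1{2^{i+1}}\int_0^1|\wh A_i(z)|^2\Big|\sum_{k=1}^he(k(z-w))\Big|^2dz\geq\frac{h^2}{2^{i+3}}\int_I|\wh A_i|^2\geq16(Tt)^2.
\end{equation}
Since $|W_a|\leq\lceil L/R\rceil$, it follows that $R\leq L$, and that $K:=J/(RT)$ is a power of two with $4\leq K\leq J^\kappa$. The windows have at most
$$
m:=L/R=KTt
$$
elements. Let $E_{i,T,K}$ be the union of the maximal heavy intervals belonging to this value of $K$. By~\eqref{windows} we have $j^{-1}E_{i,T,K}\subset\Omega$ for $j\leq2T$, and by~\eqref{heavy} we have $|E_{i,T,K}|\leq K^2/m$. The left-hand side of~\eqref{windows} is at most $m^2|A_i|/L$. Hence, for given $T$ and $K$,
\begin{equation}\label{active}
\#\{i:E_{i,T,K}\neq\emptyset\}\leq K^2N/L.
\end{equation}

The derivative of $\wh A_i$ is $O(2^iL)$. So if $|\wh A_i(z)|>LJ^{-\kappa/4}$, then the mean of $|\wh A_i|^2$ over the dyadic interval with $R=1$ containing $z$ is $\gg L^2J^{-3\kappa/4}$, and this interval is heavy. For a maximal heavy interval the two sides of~\eqref{heavy} differ by a factor at most $4$, and $R(Tt)^2=LtT/K$. Therefore, for each $T$ and each $j\geq1$,
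\begin{equation}\label{mass}
\sum_{i,K}\frac TK|E_{i,T,K}|\gg\frac{\eta N}{Lt},\qquad\sum_{i,K}\frac TK\big|j^{-1}E_{i,T,K}\setminus G\big|\ll\frac{\delta N}{Lt}.
\end{equation}
The second estimate follows from~\eqref{ls}, since heavy intervals have length at most $L/\min A$.\\

\emph{(b) The multipliers.} Put $K_*=K/\delta\leq J^{2\kappa}$ and $Y=K_*^{C_0}$. We first choose the absolute constant $C_0$ large, then $\kappa$ small, and then $\delta$ small. The notation $a\lesssim b$ means $a\leq K_*^Cb$, with an absolute $C$ independent of $C_0$, $\kappa$ and $\delta$.

The $y$-smooth part of an integer is its largest divisor composed of primes $\leq y$. Let $\mathcal J_K$ consist of those $j$ whose $Y$-smooth part is at most $K_*^{1/2}$, and whose $2y$-smooth part is at most $\exp(y^{1/4})$ for all $y\in\{Y,2Y,4Y,\dots\}$. By the fundamental lemma of the sieve~\cite{hr}, an interval $(X,2X]$ contains $\gg X/\log Y$ integers free of primes $\leq Y$ once $\log X/\log Y$ is large. So for small $\kappa$ the first condition holds for $\gg\sum_{j_1\leq K_*^{1/2}}T/(j_1\log Y)\gg T$ integers in $(T,2T]$. The logarithm of the $2y$-smooth part has mean $O(\log y)$, so the second condition fails for only $O(TY^{-1/5})$ of them. Thus $|\mathcal J_K\cap(T,2T]|\gg T$. By~\eqref{mass}, the function
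\begin{equation}\label{Z}
Z(x)=\sum_{i,T,K}\frac1K\sum_{j\in\mathcal J_K\cap(T,2T]}\one_{E_{i,T,K}}(jx)
\end{equation}
satisfies $\int_GZ\geq(c\eta-O(\delta))\mu$ with an absolute $c>0$. It vanishes outside $\Omega$. It now suffices to remove from $Z$ a part with integral $O(\delta\mu)$ so that the rest is bounded in terms of $\delta$.\\

\emph{(c) Structured pieces.} Let $E=E_{i,T,K}$ be non-empty. By~\eqref{windows}, for each $w\in E$ at least a proportion $12K^{-2}$ of the $2^{i+1}$ windows satisfy $|\wh W_a(w)|\geq2m/K$. By random selection we find $\lceil K_*^3\rceil$ windows such that one of them satisfies this inequality for each $w\in E$, apart from a set of measure $e^{-12K_*}|E|\leq1/(K_*m)$.

The Balog--Szemer\'edi--Gowers theorem~\cite[Chapter~2]{tv} states that a set $S$ with $\En(S,S)\geq|S|^3/V$, $V\geq2$, has a subset $B$ with $|B|\geq V^{-O(1)}|S|$ and $|B+B|\leq V^{O(1)}|B|$. We remove such subsets from each selected window until the remainder $S$ has $\En(S,S)\leq m^3K_*^{-8}$. Then $|\wh S|\geq m/K$ only on a set of measure $\leq K_*^{-4}/m$. We call the removed sets the \emph{pieces} of $(i,T,K)$. Each piece $B\subset A_i$ has diameter at most $2^im/L$ and satisfies $m\lesssim|B|\leq m$ and $|B+B|\lesssim|B|$. There are $\lesssim1$ pieces. Hence, with an absolute $C_1$, the sets
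$$
\Sigma(B)=\{z:|\wh B(z)|\geq mK_*^{-C_1}\}
$$
cover $E$ up to a set of measure $O(1/(K_*m))$.\\

\emph{(d) Collisions.} Fix $i,T,K$ and a piece $B$ of $(i,T,K)$. Let $j\in\mathcal J_K\cap(T,2T]$. A \emph{rival} consists of a piece $B'$ of some $(i',T',K)$ and a number $j'\in\mathcal J_K\cap(T',2T']$ with the same $Y$-smooth part as $j$, such that either $j'<j$, or $j'=j$ and $|i-i'|>\log_2Y$. Let $F_j$ be the union of the sets $j^{-1}\Sigma(B)\cap j'^{-1}\Sigma(B')$ over all rivals. We claim that
\begin{equation}\label{collide}
\frac1T\sum_j|F_j|\lesssim\frac{Y^{-1/4}+\mu}m.
\end{equation}

Write $j/j'=a/b$ in lowest terms, and $m'=KT't$, so that $m'\leq m\leq2am'$. By~\eqref{energy}, used in the appropriate order,
\begin{equation}\label{overlap}
\big|j^{-1}\Sigma(B)\cap j'^{-1}\Sigma(B')\big|\lesssim\frac{\En(a\cdot B,b\cdot B')}{m^2m'^2}\lesssim\frac1m\left(\frac1{m'}+a^22^{-|i-i'|}\right).
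\end{equation}
By~\eqref{active}, the sum of $1/m'$ over all rivals is $\lesssim\mu$, so this term can be ignored from now on. Rivals with $j'=j$ then contribute $\lesssim1/(Ym)$.

If $j'<j$, then the largest prime factor of $a$ lies in $(y,2y]$ for some $y\in\{Y,2Y,\dots\}$ with $y\leq 2J$. Fix $y$ and put $H=\exp(y^{1/4})$. By the definition of $\mathcal J_K$ we have $b<a\leq H$, so each $j$ admits at most $H^2$ values of $j'$. By~\eqref{overlap}, rivals with $|i-i'|>10\log_2H$ contribute $\lesssim H^{-6}/m$. Of the others, those with $\En(a\cdot B,b\cdot B')\leq m^3H^{-10}$ contribute $\lesssim H^{-6}(\log H)/m$. The sum of these bounds over $y$ is $\lesssim1/(Ym)$.

There remain $\lesssim(\log H)^2=y^{1/2}$ pieces $B'$, since $|i-i'|\leq10\log_2H$ and $T/(2H)\leq T'\leq T$. Fix one of them. It satisfies $\En(a_0\cdot B,b_0\cdot B')>m^3H^{-10}$ for some $a_0,b_0\leq H$. So for some integer $k$ the equation $a_0n-b_0n'=k$ has at least $mH^{-10}$ solutions $(n,n')\in B\times B'$. Split $B$ and $B'$ according to Lemma~\ref{classes}, with $W=4H^2$ and a suitable power of $K_*$ in place of $K$. Some pair of classes contains at least $m/\Pi_0$ solutions, where $\log\Pi_0\lesssim y^{1/4}$. For small $\kappa$ we have $\log\Pi_0\leq(\log N)^{3/4}$, so $m/\Pi_0\geq2$. Two of these solutions thus satisfy $0<n_1-n_2\leq2\Pi_02^i/L$. The integer $d=a_0(n_1-n_2)=b_0(n_1'-n_2')$ and the number $\Pi=2H\Pi_0$ satisfy
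\begin{equation}\label{d}
1\leq d\leq\frac{\Pi2^i}L,\qquad\log\Pi\lesssim y^{1/4},\qquad\|dz\|\leq\frac1{4H}\quad\textrm{for }z\in\Sigma(B)\cup\Sigma(B').
\end{equation}
Note that $d$ does not depend on $j$ or $j'$.

For $z\in\R$ let $r(z)$ be the integer nearest to $dz$. If $jx\in\Sigma(B)$ and $j'x\in\Sigma(B')$, then~\eqref{d} gives $|b\,r(jx)-a\,r(j'x)|\leq1/2$, and hence $a\mid r(jx)$. So, whatever $j'$ is, some prime $q\in(y,2y]$ divides both $j$ and $r(jx)$. Let $\sigma_q$ be the density in $\R$ of the periodic set $\{z\in\Sigma(B):q\mid r(z)\}$. Densities are invariant under dilation, and at most $2T/y$ values of $j$ are divisible by $q$. Therefore $B'$ contributes at most $(2/y)\sum_q\sigma_q$ to the left-hand side of~\eqref{collide}.

Let $\omega(r)$ be the number of primes in $(y,2y]$ dividing $r$. The mean of $2^{\omega(r)}$ over the integers is $\prod_q(1+1/q)\leq e$. By~\eqref{ls} and~\eqref{d}, the set $\Sigma(B)$ has relative measure $\lesssim\Pi/m$ in each interval $\{z:r(z)=r\}$, while its overall density is $\lesssim1/m$. Thus $\{z\in\Sigma(B):\omega(r(z))\geq w\}$ has density $\lesssim\min(1,\Pi2^{-w})/m$. Summation over $w\geq1$ gives $\sum_q\sigma_q\lesssim y^{1/4}/m$. Altogether the remaining pieces contribute $\lesssim y^{1/2}y^{-1}y^{1/4}/m$. Summing over $y$, we get~\eqref{collide}.\\

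For large $C_0$ and small $\kappa$, the sum of~\eqref{collide} over all pieces $B$ of $(i,T,K)$ is at most $1/(K_*m)$. In each term of~\eqref{Z} we now delete the sets $F_j$, and also those $x$ for which $jx$ was left uncovered in~(c). By~\eqref{active} this lowers $\int Z$ by
$$
\ll\sum_{T,K}\frac1K\cdot\frac{K^2N}L\cdot\frac T{K_*KTt}\ll\delta\mu.
$$
For given $x$ and $K$, at most one $j$ with each $Y$-smooth part survives, and it does so for at most $1+\log_2Y$ indices $i$. What is left of $Z$ is therefore $\ll\sum_KK^{-1}K_*^{1/2}\log K_*\ll_\delta1$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{long}]
Apart from at most $2L$ elements, $B=B_r$ is the union of the sets $A_i$ contained in it; below, $i$ and $i'$ run over these. Let $\mathsf P_i$ be the Fourier projection onto $[2^i,2^{i+1})$, and put $g_i=\wh A_i\one(|\wh A_i|\leq\ell\sqrt N)$ and $F=\sum_i\mathsf P_ig_i$. By orthogonality,
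$$
\|\wh B-F\|_2^2\leq2L+\sum_i\|\wh A_i-g_i\|_2^2.
$$
The Littlewood--Paley inequality and the vector-valued M.~Riesz inequality~\cite[Chapter~XV]{zy} give $\|F\|_4\ll\|(\sum_i|g_i|^2)^{1/2}\|_4$. Hence
$$
\|F\|_4^4\ll\sum_{i,i'}\int|g_i|^2|g_{i'}|^2\ll\ell^3N|B|+|B|^2+|B|L^22^{-8\ell}\ll\ell^3N|B|,
$$
where we used~\eqref{energy} for $|i-i'|>8\ell$. Finally, $|\wh B|^2\one(|\wh B|>w)\leq4|\wh B-F|^2+16|F|^4/w^2$. We take $w=\ell^2\sqrt N$, integrate, and sum over $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ld}]
We use Cram\'er's change of measure. Let $V=\int\min(y^2,\ell^8)\,d\nu$, $\theta=\lceil\sqrt V\rceil$ and $V_1=V/\theta^2$, so that $\min(v,1/4)\leq V_1\leq1$. Replace all $\xi_i$ by $\pm\xi_i/\theta$, with a common sign to be chosen, and change $\nu$ accordingly. By~(ii) we then have $\int\tau^2d\nu\leq1$ and $\int|y-\tau|\,d\nu\leq2$. Put
$$
\Psi(\lambda)=\int(e^{\lambda\tau}-1-\lambda\tau)\,d\nu,\qquad\lambda\geq0.
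$$
If $\nu(|y|>1)\geq\ell^{-9}$, choose the sign so that $\nu(y>1)\geq\ell^{-9}/2$. Otherwise $\int\tau^2d\nu\geq V_1-1/\ell$, and we choose the sign so that $\int\tau^3d\nu\geq0$. Since $e^z\geq1+z+z^2/2+z^3/6$ for real $z$, the two cases give, respectively,
\begin{equation}\label{psi}
\Psi(\lambda)\geq\tfrac12\ell^{-9}(e^\lambda-1-\lambda)\qquad\textrm{or}\qquad\Psi(\lambda)\geq\tfrac12(V_1-1/\ell)\lambda^2.
\end{equation}
Fix $\gamma'\in(\gamma,\beta)$ and let $w=\sqrt{2\gamma'V_1\ell}$. Let $\lambda$ be the least positive multiple of $1/\ell$ with $\Psi'(\lambda)\geq w$. From $\Psi''\leq1+\Psi'$ we get $\Psi'(\lambda)=w+o(1)$. By~\eqref{psi} and $\Psi(\lambda)\leq\lambda\Psi'(\lambda)$, we have $\lambda\ll\log\ell$ in the first case and $\lambda\ll\sqrt\ell$ in the second. In both cases
\begin{equation}\label{cost}
\lambda w-\Psi(\lambda)\leq(\gamma'+o(1))\ell.
\end{equation}

Let $\mathcal H$ be the event in~(iii), and write $\tau_i=\tau(\xi_i)$. Replace $\xi_k$ by $0$ from the first index $k$ on at which one of the predictable inequalities
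$$
\sum_{i\leq k}\E_{i-1}\tau_i^2\leq2,\qquad\sum_{i\leq k}\E_{i-1}|\xi_i-\tau_i|\leq3,\qquad\sum_{i\leq k}\E_{i-1}\tau_i(e^{\lambda\tau_i}-1)\leq2w
$$
fails. This changes nothing on $\mathcal H$, and afterwards the inequalities hold surely. By~(i), $\E_{i-1}e^{\lambda\tau_i}=1+O(N^{-0.46})$ and $\sum_i|\E_{i-1}\tau_i|\leq4$. Let $\widetilde\PP$ be the probability measure with density
$$
D=\prod_i\frac{e^{\lambda\tau_i}}{\E_{i-1}e^{\lambda\tau_i}}.
$$
The $i$-th factor has conditional second moment at most $1+2e^{2\lambda}\E_{i-1}\tau_i^2$. So $\E D^2\leq\exp(4e^{2\lambda})=N^{o(1)}$, and $\widetilde\PP(\mathcal H)\to1$ by the Cauchy--Schwarz inequality.

Under $\widetilde\PP$, the conditional means of the $\tau_i$ add up to $w+O(1)$ on $\mathcal H$, and their conditional variances always add up to $O(w)$. Moreover $\sum_i(\tau_i-\xi_i)_+$ has $\widetilde\PP$-mean $O(1)$, because $e^{\lambda\tau_i}\leq1$ when $\xi_i<\tau_i$. So with $\widetilde\PP$-probability $1-o(1)$ the event $\mathcal H$ occurs, $|\sum\tau_i-w|\leq w^{2/3}$, and $\sum\xi_i\geq w-2w^{2/3}$. On this event
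$$
\log D=\lambda\sum_i\tau_i-\Psi(\lambda)+O(1+\lambda)\leq(\gamma'+o(1))\ell
$$
by~\eqref{cost}. Hence $\PP(\sum\xi_i\geq w-2w^{2/3})\geq e^{-\beta\ell}$. Since $\theta w\geq\sqrt{2\gamma'v\ell}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kron}]
Let $a_i$ be the partial quotients of $u$, and $q_i$ the denominators of its convergents. The quantity $MD_M$ is at most a constant times the sum of the Ostrowski digits of $M$; see~\cite[Chapter~2, Section~3]{kn}. Thus $\zeta\ll\sum_{q_i\leq L}\min(a_{i+1},L/q_i)$. This sum has $O(\log L)$ terms, and at most one of them exceeds $\sqrt L$. A term exceeding $w\geq1$ requires $q_i<L/w$ and $\|q_iu\|<1/(q_iw)$. So the expected number of such terms is at most $\sum_{q<L/w}2/(qw)$. Both assertions follow.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{th1}]
We have $\Lambda(2x)\leq2\Lambda(x)$, and the doubling map is ergodic. So either $\Lambda=\Lambda^*=\infty$ a.e., and we are done, or $\Lambda<\infty$ a.e., which we now assume. We may also assume $\alpha>0$. Fix $0<\beta<\alpha$, so that~\eqref{series} holds.

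Let $\varphi(x)=\sum_{0<|j|<Q/2}c_je(jx)$ be a real trigonometric polynomial, and let $g$ be a real 1-periodic function of bounded variation and mean zero. Put $f_a(x)=\varphi(x-a/Q)-g(x)$ for $a=1,\dots,Q$. We shall prove
\begin{equation}\label{main}
\max_a\ \limsup_{N\to\infty}\frac{\left|\sum_{k\leq N}f_a(n_kx)\right|}{\sqrt{2N\log\log N}}\geq\sqrt\beta\,\|\varphi\|_2\qquad\textup{a.e.}
\end{equation}
This implies the theorem. If $g=0$ and $\varphi$ is a Fej\'er mean of $\one_{[0,1/2]}-1/2$, then $f_a$ is an average of centered indicators of arcs. So the left-hand side is at most $\Lambda$, and $\|\varphi\|_2$ can be taken arbitrarily close to $1/2$. If $g(x)=\{x\}-1/2$ and $\varphi$ is a Fej\'er mean of $g$, then $f_a$ is an average of the functions $g(x-b)-g(x)=\one_{[0,b)}(\{x\})-b$. So the left-hand side is at most $\Lambda^*$, and $\|\varphi\|_2$ can be taken arbitrarily close to $1/\sqrt{12}$.

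Suppose that the left-hand side of~\eqref{main} is less than some $\sigma<\sqrt\beta\|\varphi\|_2$ on a set of positive measure. Choose an integer $\Theta\geq2$ and positive numbers $\gamma<\beta$ and $v<(1-1/\Theta)\|\varphi\|_2^2$ with
\begin{equation}\label{choice}
\sigma(1+\Theta^{-1/2})<\sqrt{\gamma v}.
\end{equation}

\emph{Step 1: choice of scales.} For large $s$ let $N=N_s=\Theta^s$ and $\ell=\log\log N$. Let $L$ be the least power of two with $L\geq\max(1/\ve_N,\sqrt{N\ell}\,(\log N)^\beta)$, and put $p_s=\sqrt{N\ell}/L$. The terms of~\eqref{series} with $N_s<k\leq N_{s+1}$ add up to $O(p_s)$, so $\sum p_s=\infty$. This remains true if we keep only those $s$ for which~\eqref{range} holds. For them, the set $A=A^{(s)}=\{n_k:N/\Theta+N^{0.51}<k\leq N\}$ is of the kind considered in Section~2, and
\begin{equation}\label{sep}
n_{k'}/n_k\geq\exp(N^{0.005})\qquad\textrm{if }k+N^{0.51}\leq k'\leq N.
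\end{equation}

Let $\Delta_s$ be the largest power of two below $N_s^{-10}/n_{N_s}$. For $G\subset[0,1)$, let $G_s$ be the union of the dyadic intervals of length $\Delta_{s-1}$ which meet $G$. These sets decrease, so
\begin{equation}\label{tele}
\sum_s|G_s\setminus G_{s+1}|\leq1.
\end{equation}
Let $\eta>0$. Choose $M$ and $G$ with $|G|\geq1-\delta(\eta)$ such that $kD_k\leq(M/100)\sqrt{k\log\log k}$ on $G$ for all $k\geq16$. In the notation of Lemma~\ref{jumps}, Koksma's inequality gives $|\wh B(jx)|\leq jt/2$ on $G$. By the choice of $\Delta_s$, the set $\Omega$ does not meet $G_{s+1}$. By~\eqref{sep} the lemma applies to $G_s$, so $|G_s\setminus G_{s+1}|\gg p_s$ for all large $s$ with $\eta(A^{(s)})\geq\eta$. By~\eqref{tele}, the sum of $p_s$ over these $s$ is finite. Since $\eta$ was arbitrary, there is a set $\mathcal S$ of scales with
\begin{equation}\label{good}
\sum_{s\in\mathcal S}p_s=\infty,\qquad\eta(A^{(s)})\to0\quad\textrm{as }s\to\infty\textrm{ in }\mathcal S.
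\end{equation}
From now on $s\in\mathcal S$ is large.\\

\emph{Step 2: blocks.} Divide the $n_k$ with $N/\Theta<k\leq N$ alternately into short blocks of $\lceil N^{0.51}\rceil$ terms and long blocks of $\lceil N^{0.52}\rceil$ terms, starting with a short one. Let $B_1,\dots,B_m$ be the complete long blocks, so that $N^{0.48}\ll m\leq N^{0.48}$. Let $f$ be the Fourier partial sum of $f_a$ of order $N^2$; we suppress the index $a$ where possible. The $j$-th Fourier coefficient of $f$ is $O(1/|j|)$, and $\|f-f_a\|_2\ll1/N$. G\'al's theorem~\cite{ga} states that $\sum_{n,n'\in B}\gcd(n,n')^2/(nn')\ll|B|(\log\log|B|)^2$ for $|B|\geq3$. Hence
\begin{equation}\label{gal}
\int_0^1\Big(\sum_{n\in B}f(nx)\Big)^2dx\ll|B|\ell^2\qquad\textrm{if }|B|\leq N.
\end{equation}
Put $\rho_i=N^{100}/\min B_i$, $\rho_i'=N^{-100}/\max B_i$, and
$$
Y_i(x)=\frac1{\sqrt N}\sum_{n\in B_i}f(nx),\qquad W_i^\Phi(x)=\frac1{\rho_i}\int_0^{\rho_i}\Phi(Y_i(x+y))\,dy.
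$$
By~\eqref{sep} we have $\rho_{i+1}\leq\rho_i'/N$. A shift of $x$ by $O(\rho_i')$ changes $Y_i$ by $O(N^{-90})$, and the mean of $Y_i$ over an interval of length $\rho_i$ is $O(N^{-90})$.

For $\Phi(y)=y^2$ write $W_i^\Phi=V_i$. Given $j,j'\neq0$ and $n\in B_i$, at most one $n'\in B_i$ satisfies $|jn+j'n'|<\min B_i/(2L)$, and all larger frequencies are damped by a factor $O(N^{-99})$ in the average over $y$. So the absolute values of the Fourier coefficients of $V_i$ add up to $O((\log N)^2/m)$. Each $\Phi\in\mathcal T$ vanishes at $0$ and satisfies, for some $|c|\leq\log N$ and almost all $y$,
\begin{equation}\label{phi}
|\Phi'(y)|\leq|y|\log N,\qquad|\Phi'(y)-2cy|\leq y^2\log N.
\end{equation}
In particular $|W_i^\Phi|\ll(\log N)^3/m$.\\

\emph{Step 3: almost periods.} Steps 3 and 4 serve to establish condition~(iii) of Lemma~\ref{ld}. Let $x_0,y_1,\dots,y_m$ be independent, with $x_0$ uniform on $[0,1)$ and $y_i$ uniform on $[0,\rho_i]$. Choose $r=\lceil N^{0.01}\rceil$ indices $i_1,\dots,i_r\leq m$ independently and uniformly. Computing the variance, and using $|\mathcal T|\ll\ell^4$, we find a fixed choice such that
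\begin{equation}\label{sample}
\E\Big|\sum_{i=1}^mW_i^\Phi(x_0-y_i)-\frac mr\sum_{k=1}^rW_{i_k}^\Phi(x_0-y_{i_k})\Big|\leq N^{-0.004}
\end{equation}
for all $a$ and all $\Phi\in\mathcal T$.

Next, let $F=\sum b_ne(nx)$ be a trigonometric polynomial with $b=\sum|b_n|\leq N^{0.03}$. Select the term $b\,(b_n/|b_n|)e(nx)$ with probability $|b_n|/b$, and average $\lceil N^{0.09}\rceil$ independent selections. By Hoeffding's inequality, some such average is within $N^{-0.01}$ of $F$ outside a set of measure $N^{-10}$. We do this for $F=Y_i$ and $F=mV_i$, for all $i\in\{i_1,\dots,i_r\}$ and all $a$. Let $\Gamma$ be the set of selected frequencies, so that $|\Gamma|\leq N^{0.11}$. If $\|nh\|\leq N^{-9}$ for all $n\in\Gamma$, then each of these $F$ satisfies $|F(x+h)-F(x)|\leq3N^{-0.01}$ outside a set of measure $2N^{-10}$. Split $\Phi$ into $cy^2$ and $\Phi(y)-cy^2$. For the first part use the estimate for $mV_i$. For the second use the estimate for $Y_i$, together with~\eqref{phi} and $\int Y_i^2\ll(\log N)^2/m$. For such $h$ we obtain
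\begin{equation}\label{period}
m\int_0^1|W_i^\Phi(x+h)-W_i^\Phi(x)|\,dx\leq N^{-0.009},\qquad i\in\{i_1,\dots,i_r\},\quad\Phi\in\mathcal T.
\end{equation}

Let $\mathcal U=\{h\in\R:\|nh\|\leq N^{-10}\textrm{ for all }n\in\Gamma\}$. Let $\mathcal N(\rho)$ be the $\frac12N^{-10}$-neighborhood, in the maximum norm, of $\{(nh)_{n\in\Gamma}:|h|\leq\rho\}$ in $(\R/\Z)^\Gamma$. Its volume is non-decreasing in $\rho$ and lies between $N^{-10|\Gamma|}$ and $1$. The intervals $[\rho_i',2\rho_i]$ are disjoint, so $|\mathcal N(2\rho_i)|<2|\mathcal N(\rho_i')|$ for all but $O(|\Gamma|\log N)$ indices $i$. Let $\mathcal E$ consist of these exceptional indices and of $i_1,\dots,i_r$; then $|\mathcal E|\leq N^{0.12}$. If $i\notin\mathcal E$ and $0\leq y\leq\rho_i$, then $\mathcal N(\rho_i')$ and its translate by $(ny)_{n\in\Gamma}$ both lie in $\mathcal N(2\rho_i)$, and so they intersect. Consequently $y$ is within $2\rho_i'$ of $\mathcal U$.\\

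\emph{Step 4: the filtration.} For $i\notin\mathcal E$ let $h_i$ be the point of $\mathcal U$ nearest to $y_i$ (the smaller one in case of a tie), and put
$$
\xi_i=Y_i(x_0+h_1+\dots+h_{i-1}+y_i).
$$
For $i\in\mathcal E$ let $h_i=\xi_i=0$. The point $X=x_0+h_1+\dots+h_m$ mod~1 is uniformly distributed and independent of $(y_i)_{i\leq m}$. Let $\mathcal G_0$ be generated by $x_0$ and the $y_i$ with $i\in\mathcal E$, and let $\mathcal G_i$ be generated by $\mathcal G_0$ and $y_1,\dots,y_i$. For $i\notin\mathcal E$ the argument of $Y_i$ above is within $3\rho_i'$ of $X$. So
$$
\xi_i=Y_i(X)+O(N^{-90}),\qquad\E(\Phi(\xi_i)\mid\mathcal G_{i-1})=W_i^\Phi(X-y_i)+O(N^{-80}).
$$
We claim that, outside a $\mathcal G_0$-event of probability $o(1)$, the hypotheses of Lemma~\ref{ld} hold conditionally on $\mathcal G_0$ for at least one $a$. Condition~(i) follows from Step~2.

For~(iii), let $C^\Phi=\sum_i\E(\Phi(\xi_i)\mid\mathcal G_{i-1})$. We apply~\eqref{sample} with $X$ in place of $x_0$, and then~\eqref{period} with $h=\sum h_i$, which is independent of $x_0$. The indices in $\mathcal E$ contribute $O(N^{-0.3})$ to the first sum in~\eqref{sample}. So $C^\Phi$ is within $2N^{-0.004}$ in $L^1$ of the $\mathcal G_0$-measurable variable $\frac mr\sum_kW^\Phi_{i_k}(x_0-y_{i_k})$. Hence $\E|C^\Phi-\E(C^\Phi\mid\mathcal G_0)|\leq4N^{-0.004}$, and Markov's inequality gives~(iii) for all $a$.

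The first part of~(ii) follows for all $a$ from~\eqref{gal} and Markov's inequality. For the second part write $Y_i=Z_a-Z$, where $Z_a(x)=N^{-1/2}\sum_{n\in B_i}\varphi(nx-a/Q)$ and $Z$ does not depend on $a$. Then
\begin{equation}\label{average}
\sum_aZ_a=0,\qquad\frac1Q\sum_aZ_a(x)^2=\frac1N\sum_j|c_j|^2|\wh B_i(jx)|^2.
\end{equation}
If $\max_a|Z_a|\leq\ell^4/3$, then
$$
\sum_a\min\big((Z_a-Z)^2,\ell^8\big)\geq\sum_aZ_a^2.
$$
Indeed, for $|Z|\leq2\ell^4/3$ no truncation takes place, and otherwise $|Z_a-Z|\geq\ell^4/3$ for all $a$. The mean of the right-hand side of~\eqref{average} over any interval of length $\rho_i$ is $\|\varphi\|_2^2|B_i|/N+O(N^{-90})$. Where $\max_a|Z_a|>\ell^4/3$, that right-hand side is
$$
\ll\frac1N\sum_{0<j<Q/2}|\wh B_i(jx)|^2\,\one\big(|\wh B_i(jx)|>\ell^2\sqrt N\big).
$$
By Lemma~\ref{long} and~\eqref{good}, the integrals of these expressions add up to $o(1)$. So with probability $1-o(1)$,
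$$
\frac1Q\sum_a\sum_i\E\big(\min(\xi_i^2,\ell^8)\mid\mathcal G_0\big)\geq(1-1/\Theta)\|\varphi\|_2^2-o(1)\geq v.
$$
This proves the claim. By Lemma~\ref{ld}, with probability $1-o(1)$,
\begin{equation}\label{large}
\PP\Big(\max_a\Big|\sum_{i\notin\mathcal E}Y_i(X)\Big|\geq\sqrt{2\gamma v\ell}-1\ \Big|\ \mathcal G_0\Big)\geq(\log N)^{-\beta}\geq p_s.
\end{equation}

\emph{Step 5: conclusion.} Only $O(N^{0.99})$ of the $n_k$ with $N/\Theta<k\leq N$ lie outside the blocks $B_i$, $i\notin\mathcal E$. By~\eqref{gal}, the bound for $\|f-f_a\|_2$ and the Borel--Cantelli lemma,
$$
\sum_{i\notin\mathcal E}Y_i(x)=\frac1{\sqrt N}\sum_{N/\Theta<k\leq N}f_a(n_kx)+o(1)\qquad\textup{a.e.}
$$
So by~\eqref{choice} there is a set $G$ of positive measure such that, for all large $s\in\mathcal S$, we have $\max_a|\sum_{i\notin\mathcal E}Y_i|\leq\sqrt{2\gamma v\ell}-3$ on $G$. On $G_{s+1}$ this maximum is then at most $\sqrt{2\gamma v\ell}-2$.

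By~\eqref{sep} we have $|\sum h_i|\leq2\rho_1=o(\Delta_{s-1})$. Hence, on a $\mathcal G_0$-event of probability $|G|-o(1)$, the point $X$ is certain to lie in $G_s$. Now~\eqref{large} gives $|G_s\setminus G_{s+1}|\geq(|G|-o(1))p_s$ for $s\in\mathcal S$. This contradicts~\eqref{tele} and~\eqref{good}, and so~\eqref{main} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
In view of Theorem~\ref{th1}, it suffices to achieve $\Lambda\leq\sqrt\alpha/2$ a.e. Scale $s$ now consists of the indices $N\leq k<2N$, where $N=2^s$. Put $\ell=\log\log N$ and $t=\sqrt{N\ell}$. Comparison with the terms $N/2<k\leq N$ of~\eqref{series} shows that $\sum_s\min(\ve_Nt,s^{-\beta})<\infty$ for each $\beta>\alpha$. So we can let $\beta_s\downarrow\alpha$ so slowly that
$$
\sum_s\min(\ve_Nt,s^{-\beta_s})<\infty,\qquad s^{\beta_s}\geq\ell^3\quad\textrm{for large }s.
$$
Call a large $s$ \emph{arithmetic} if $\ve_Nt\leq s^{-\beta_s}$, and call all other scales \emph{free}. For arithmetic $s$ let $L$ be the largest power of two with $L\leq\min(1/\ve_N,s^2t)$, and put $p_s=t/L$. Then $s^{-2}\leq p_s\ll\ell^{-3}$, and
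\begin{equation}\label{sums}
\sum_{s\textrm{ arithmetic}}p_s<\infty,\qquad\sum_{s\geq1\textrm{ free}}s^{-\beta}<\infty\quad\textrm{for all }\beta>\alpha.
\end{equation}

Divide each arithmetic scale into $N/L$ blocks of length $L$, and each free scale into blocks of length~1. On the $r$-th block let $n_k$ take the values $m_r,2m_r,3m_r,\dots$. Here the $m_r$ are powers of two with $m_{r+1}/m_r\geq(1+\ve_1)k^3$, where $k$ is the last index of block $r$. Then~\eqref{gap} holds.

Keep the first $\log_2(m_{r+1}/m_r)$ binary digits of $\{m_rx\}$, and replace the others by new independent random digits. This gives independent uniformly distributed variables $u_r$. Replacing each $jm_rx$ by $ju_r$ moves the $k$-th point by at most $k^{-2}$ mod~1, and so changes $ND_N$ by $O(N^{1/3})$. We may therefore work with the points $\{ju_r\}$.\\

Consider an arithmetic scale. Let $\zeta_r$ be the variable of Lemma~\ref{kron} for block $r$, and let $v=\sqrt N/(\log N)^2$. As $\log(L/v)\ll\ell$, the lemma gives
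$$
\PP(\zeta_r>w)\ll\frac\ell w,\qquad\E\min(\zeta_r,w)^2\ll w\ell\quad(v\leq w\leq L),\qquad\E\,\zeta_r\one(\zeta_r>v)\ll\ell^2.
$$
Fix $\epsilon\in(0,1)$. The probability that some $\zeta_r$ exceeds $\epsilon t$ is $O(p_s)$. The sum $\sum_r\zeta_r\one(v<\zeta_r\leq\epsilon t)$ has mean $O(N\ell^2/L)=o(\sqrt N)$ and variance $O(t^2p_s)$. So it too exceeds $\epsilon t$ with probability $O(p_s)$.

For an interval $I$, let $\xi_r(I)$ be the number of points of block $r$ in $I$, minus $L|I|$. It has mean zero, and $|\xi_r(I)|\leq\zeta_r$. The variables $\xi_r(I)\one(\zeta_r\leq v)$ are independent and bounded by $v$. The absolute values of their means add up to $o(\sqrt N)$, and their variances add up to $O(N/(\log N)^2)$. By Bernstein's inequality, a given partial sum of them exceeds $\sqrt N$ in absolute value with probability at most $2\exp(-c(\log N)^2)$. We take a union bound over all partial sums and all $I$ with endpoints in $N^{-1}\Z$. Passing to arbitrary intervals costs $O(1)$, and an incomplete block costs at most $\max_r\zeta_r$. So, outside an event of probability $O(p_s)$, every initial segment of the scale has unnormalized discrepancy at most $3\epsilon t$. By~\eqref{sums} and the Borel--Cantelli lemma, the arithmetic scales together contribute $o(\sqrt{k\log\log k})$ to $kD_k$, almost surely.\\

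The points of the free scales are independent and uniformly distributed. Let $S_n$ be the unnormalized discrepancy of the first $n$ terms of such a sequence. Then $(S_n)$ is a submartingale, $\E S_n\leq C\sqrt n$, and changing one point changes $S_n$ by at most $1$. The bounded differences inequality, combined with Doob's inequality, gives
$$
\PP\Big(\max_{n'\leq n}S_{n'}>C\sqrt n+\tfrac12\sqrt{2\beta n\log\log n}\Big)\leq(\log n)^{-\beta}.
$$
In each free scale we apply this to $O(1/\epsilon)$ values of $n$, chosen so that each index $k$ of the scale has one of them in $[k,(1+\epsilon)k]$. By~\eqref{sums} the probabilities are summable for $\beta>\alpha$. Hence $\Lambda\leq\frac12\sqrt{(1+\epsilon)\beta}$ a.e. We let $\epsilon\to0$ and $\beta\to\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
If the series in~\eqref{test} converges, then $\alpha=0$, and Theorem~\ref{th2} applies. Suppose that it diverges, and let $0<\beta<1$. If $\psi(k)\geq\log k$ for all large $k$, then the series in~\eqref{series} and~\eqref{test} have the same terms from some point on. Otherwise $\psi(N)<\log N$ for arbitrarily large $N$. For such $N$, the terms of~\eqref{series} with $\sqrt N\leq k\leq N$ are at least $1/(k\log N)$, and they add up to at least $1/3$. In both cases~\eqref{series} holds. Thus $\alpha=1$, and Theorem~\ref{th1} applies.
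\end{proof}

\begin{thebibliography}{99}

\bibitem{ai} C.~Aistleitner. On the law of the iterated logarithm for the discrepancy of lacunary sequences. \emph{Trans. Amer. Math. Soc.}, 362:5967--5982, 2010.

\bibitem{abt} C.~Aistleitner, I.~Berkes, and R.~Tichy. Lacunary sequences in analysis, probability and number theory. arXiv:2301.05561.

\bibitem{af} C.~Aistleitner and K.~Fukuyama. Extremal discrepancy behavior of lacunary sequences. arXiv:1403.1630.

\bibitem{be1} I.~Berkes. Critical LIL behavior of the trigonometric system. \emph{Trans. Amer. Math. Soc.}, 338:553--585, 1993.

\bibitem{be2} I.~Berkes. An optimal condition for the LIL for trigonometric series. \emph{Trans. Amer. Math. Soc.}, 347:515--530, 1995.

\bibitem{bfn} I.~Berkes, K.~Fukuyama, and T.~Nishimura. A metric discrepancy result with given speed. \emph{Acta Math. Hungar.}, 151:199--216, 2017.

\bibitem{bp} I.~Berkes and W.~Philipp. The size of trigonometric and Walsh series and uniform distribution mod 1. \emph{J. London Math. Soc. (2)}, 50:454--464, 1994.

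\bibitem{ch} M.-C. Chang. A polynomial bound in Freiman's theorem. \emph{Duke Math. J.}, 113:399--419, 2002.

\bibitem{cls} E.~Croot, I.~\L aba, and O.~Sisask. Arithmetic progressions in sumsets and $L^p$-almost-periodicity. \emph{Combin. Probab. Comput.}, 22:351--365, 2013.

\bibitem{er} P.~Erd\H os. On trigonometric sums with gaps. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 7:37--42, 1962.

\bibitem{eg} P.~Erd\H os and I.~S. G\'al. On the law of the iterated logarithm I, II. \emph{Indag. Math.}, 17:65--84, 1955.

\bibitem{fu} K.~Fukuyama. The law of the iterated logarithm for discrepancies of $\{\theta^nx\}$. \emph{Acta Math. Hungar.}, 118:155--170, 2008.

\bibitem{fw} K.~Fukuyama and T.~Watada. A metric discrepancy result for lacunary sequences. \emph{Proc. Amer. Math. Soc.}, 140:749--754, 2012.

\bibitem{ga} I.~S. G\'al. A theorem concerning Diophantine approximations. \emph{Nieuw Arch. Wiskunde (2)}, 23:13--38, 1949.

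\bibitem{hr} H.~Halberstam and H.-E. Richert. \emph{Sieve methods}. Academic Press, 1974.

\bibitem{kn} L.~Kuipers and H.~Niederreiter. \emph{Uniform distribution of sequences}. Wiley, 1974.

\bibitem{mv} H.~L. Montgomery and R.~C. Vaughan. Hilbert's inequality. \emph{J. London Math. Soc. (2)}, 8:73--82, 1974.

\bibitem{mrs} B.~Murphy, O.~Roche-Newton, and I.~D. Shkredov. Variations on the sum-product problem. \emph{SIAM J. Discrete Math.}, 29:514--540, 2015.

\bibitem{ph} W.~Philipp. Limit theorems for lacunary series and uniform distribution mod 1. \emph{Acta Arith.}, 26:241--251, 1975.

\bibitem{ps} W.~Philipp and W.~Stout. Almost sure invariance principles for partial sums of weakly dependent random variables. \emph{Mem. Amer. Math. Soc.}, no.~161, 1975.

\bibitem{szt} E.~Szemer\'edi and W.~T. Trotter. Extremal problems in discrete geometry. \emph{Combinatorica}, 3:381--392, 1983.

\bibitem{ta} S.~Takahashi. On the law of the iterated logarithm for lacunary trigonometric series I, II. \emph{T\^ohoku Math. J.}, 24:319--329, 1972, and 27:391--403, 1975.

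\bibitem{tv} T.~Tao and V.~Vu. \emph{Additive combinatorics}. Cambridge University Press, 2006.

\bibitem{zy} A.~Zygmund. \emph{Trigonometric series}, Vol.~II. Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
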